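\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\D}{\mathrm D}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm R}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{\underline{#1}}}

\begin{document}

\title{\textbf{\large A CAPACITARY INEQUALITY AND BLACK HOLE UNIQUENESS FOR SUB-STATIC MANIFOLDS WITHOUT ASYMPTOTIC FLATNESS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
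ABSTRACT: We prove a sharp capacitary Penrose inequality, with rigidity, for complete sub-static manifolds whose potential tends to $1$ at infinity. The dimension is arbitrary, the horizon may be disconnected, the potential need not be harmonic, and the geometry at infinity enters only through the asymptotic volume ratio $\theta$. We also show that $\theta\le1$ and that, for harmonic potentials, $\theta=1$ characterises the Schwarzschild solution. This answers a question of Agostiniani, Mazzieri and Oronzio, with no chart at infinity and no decay of the curvature.
\end{quote}

\section{Introduction}

We study triples $(M,g,u)$ with the following two properties.
\begin{itemize}
\item[(a)] $(M,g)$ is a smooth, connected, complete, noncompact Riemannian manifold of dimension $n\ge3$. Its boundary is compact and nonempty, and may be disconnected.
\item[(b)] $u\in C^\infty(M)$ is positive in the interior $\mathring M$ and satisfies
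\begin{equation}\label{system}
\begin{cases}
Q:=u\,\Ric-\D^2u+(\Delta u)\,g\ge0&\text{in }M,\\
u=0,\quad|\D u|>0&\text{on }\partial M,\\
u\to1&\text{at }\infty.
\end{cases}
\end{equation}
\end{itemize}
We call $(M,g,u)$ a \emph{sub-static triple}, and a \emph{harmonic} one if $\Delta u=0$. Nothing is assumed about $g$ at infinity. Fix a point $o$ with $u(o)>1/2$, and write $r=d(o,\cdot)$, $B_s=B(o,s)$ and $\omega=|\SSS^{n-1}|$. By Lemma~\ref{avr}, the \emph{asymptotic volume ratio}
\[
\theta=\lim_{s\to\infty}\frac{n\,\mu(B_s)}{\omega s^n}
\]
always exists, where $\mu$ is the Riemannian measure. The model triples are the \emph{generalised Schwarzschild solutions}
\begin{equation}\label{model}
M=[\rho_0,\infty)\times\Sigma,\qquad g=\frac{d\rho\otimes d\rho}{u^2}+\rho^2g_\Sigma,\qquad u=\sqrt{1-(\rho_0/\rho)^{n-2}},
\end{equation}
where $\rho_0>0$ and $\Sigma$ is closed and connected, with $\Ric_\Sigma\ge(n-2)g_\Sigma$. They are harmonic and have $\theta=|\Sigma|/\omega$. The Schwarzschild solution corresponds to the unit sphere.

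Agostiniani, Mazzieri and Oronzio \cite{AMO} considered harmonic triples which are asymptotically flat, with decay rate larger than $(n-2)/2$ and integrable scalar curvature $\Sc$. For connected $\partial M$, they proved that the capacity $\mathcal C$ of the boundary satisfies $\mathcal C\ge\frac12(|\partial M|/\omega)^{\frac{n-2}{n-1}}$. Using the Positive Mass Theorem, they also proved that the triple is Schwarzschild if $\Sc=O(|x|^{-q})$ for some $q>n$, and they asked whether this decay is needed.

To a general sub-static triple we associate the energy
\[
\mathcal E=\frac{2}{(n-2)\,\omega}\int_Mu\,|\D u|^2\,d\mu .
\]
If $u$ is harmonic, its flux through almost every level set is $(n-2)\omega\,\mathcal C$, so the Coarea Formula gives $\mathcal E=\mathcal C$.

\begin{theorem}[Capacitary Penrose Inequality]\label{thmA}
Every sub-static triple satisfies
\begin{equation}\label{penrose}
\mathcal E\ \ge\ \frac12\,\theta^{\frac1{n-1}}\left(\frac{|\partial M|}{\omega}\right)^{\frac{n-2}{n-1}}.
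\end{equation}
Equality holds if and only if the triple is one of the models \eqref{model}.
\end{theorem}

If $\Delta u\ge0$, the flux is nondecreasing, so $\mathcal E$ is at most the mass $\frac1{(n-2)\omega}\lim_{t\to1}\int_{\{u=t\}}|\D u|\,d\sigma$. Hence \eqref{penrose} also strengthens the Penrose inequality of Harvie \cite{Har} for horizons under the timelike convergence condition. That result assumes asymptotic flatness, bounds one component of the horizon at a time, and requires connectedness when $n>7$.

We deduce Theorem~\ref{thmA} from an isoperimetric inequality for the measure $d\m=u\,d\mu$.

\begin{theorem}[Isoperimetric Inequality]\label{thmB}
Let $(M,g,u)$ be a sub-static triple with $\theta>0$. Let $\Omega$ be a bounded open set with boundary $\Gamma\sqcup\Sigma$, where $\Gamma$ is a possibly empty union of components of $\partial M$ and $\Sigma\subset\mathring M$ is a smooth closed hypersurface. Then
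\begin{equation}\label{iso}
|\Sigma|^{\frac n{n-1}}-|\Gamma|^{\frac n{n-1}}\ \ge\ n\,(\theta\omega)^{\frac1{n-1}}\,\m(\Omega).
\end{equation}
\end{theorem}

Inequality \eqref{iso} was discovered by Borghini and Fogagnolo \cite{BF}. They proved it, with rigidity and for a wider class of behaviours of $u$ at infinity, assuming $n\le7$ and the existence of an exhaustion by nonminimal outward minimising hypersurfaces. Under those assumptions, \eqref{penrose} would follow from their theorem by the symmetrisation of Section~\ref{sec3}. They suggested the ABP method of Cabr\'e \cite{Cab} and Brendle \cite{Bre} as a possible way past the dimensional restriction; see \cite{Joh,FuS} for that method under other weighted curvature conditions. We carry out this suggestion, which removes both assumptions. The new points are to estimate the tangential and normal parts of the Jacobian in different parameters, and to prescribe a nonzero flux at the horizon.

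Our last result is a black hole counterpart of the equality case in the Bishop--Gromov theorem.

\begin{theorem}[Uniqueness at maximal volume growth]\label{thmC}
Every sub-static triple has $\theta\le1$. A harmonic triple has $\theta=1$ if and only if it is the Schwarzschild solution of mass $\mathcal C$.
\end{theorem}

Asymptotically flat manifolds with one end have $\theta=1$, so the decay assumption in \cite{AMO} can be dropped. The theorem is sharp, since for each $\theta\in(0,1)$ there is an infinite-dimensional family of harmonic triples that are not of the form \eqref{model} (Remark~\ref{examples}). The classical uniqueness theorems \cite{BM,GIS} concern asymptotically flat vacuum solutions. In vacuum, weaker decay is allowed in \cite{CCLS} for connected horizons subject to a curvature condition, and Reiris \cite{Rei} has classified the three-dimensional case without asymptotic assumptions.

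In Theorem~\ref{thmC} there is no curvature bound and no ADM mass, so the Positive Mass Theorem does not apply. We keep the conformal doubling of \cite{BM}, and use instead the following form of Llarull's theorem \cite{Lla}, where $\|\cdot\|$ is the operator norm.
\begin{quote}
{\bf(L)} \emph{Let $Y$ be a closed, connected, oriented Riemannian $n$-manifold, and let $\Phi:Y\to\SSS^n$ be smooth. If $\Sc>n(n-1)\|d\Phi\|^2$ everywhere, then $\deg\Phi=0$.}
\end{quote}
For spin manifolds this is due to Listing \cite{Lis}. That case suffices when $M$ is spin, and in particular when $n=3$. The general case is contained in the recent preprint of Wang, Wang, Xie and Zhu \cite{WWXZ}. Theorems~\ref{thmA} and~\ref{thmB} do not depend on (L).

\medskip
Section~\ref{sec2} contains preliminary facts on $\theta$ and on the models. In Section~\ref{sec3} we derive Theorem~\ref{thmA} from Theorem~\ref{thmB}, which is proved in Section~\ref{sec4} in a conformally related metric. Section~\ref{sec5} contains the proof of Theorem~\ref{thmC}. The Appendix extends (L) to the noncompact manifolds that we need.

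\section{Preliminaries}\label{sec2}

\subsection{The optical metric and the asymptotic volume ratio}

The \emph{optical metric} $\tilde g=u^{-2}g$ is complete on $\mathring M$. The formulas for a conformal change give
\begin{equation}\label{optical}
\tilde\nabla^2\frac1u=-\frac{\D^2u}{u^2}+\frac{|\D u|^2}{u^3}\,g,\qquad
\widetilde{\Ric}+(n-1)\,u\,\tilde\nabla^2\frac1u=\frac Qu\ge0 .
\end{equation}
The next lemma is a form of the Riccati comparison in \cite{Wy,BF}.

\begin{lemma}\label{riccati}
Let $\gamma$ be a $\tilde g$-geodesic, and let $z>0$ satisfy $z''\le-\frac1{n-1}\widetilde{\Ric}(\dot\gamma,\dot\gamma)\,z$ along $\gamma$. Then $u^{-2}(uz)'$ is nonincreasing. Equivalently, $uz$ is concave in the parameter $\lambda=\int u^2$.
\end{lemma}

\begin{proof}
With $f=1/u$ we have $u^{-2}(uz)'=z'f-zf'$. Its derivative $z''f-zf''$ is nonpositive by \eqref{optical}.
\end{proof}

\begin{lemma}\label{avr}
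As $y\to\infty$, $\tilde d(x,y)/r(y)\to1$, locally uniformly in $x\in\mathring M$. Moreover, the limit $\theta$ exists and is finite.
\end{lemma}

\begin{proof}
Take a compact neighbourhood $K$ of $\partial M$ outside which $|u-1|\le\delta$. In both metrics, the distance from $y\notin K$ to $K$ is realised outside $K$, and it differs from $\tilde d(x,y)$, respectively $r(y)$, by a bounded amount. This proves the first claim. It follows that $\theta$ can be computed from the $\m$-measure of the $\tilde g$-balls centred at $o$.

Let $z^{n-1}\,ds\,d\xi$ be the $\tilde g$-volume element in polar coordinates at $o$. Then $d\m=(uz)^{n-1}d\lambda\,d\xi$. By Lemma~\ref{riccati}, $uz/\lambda$ decreases from $1/u(o)$ up to the cut point. Also $\lambda\le s\sup u^2$. So the contribution of a direction $\xi$ to the ball of radius $s$, divided by $s^n$, is uniformly bounded. It tends to zero if the geodesic stops minimising, or if it tends to $\partial M$, where $\lambda/s\to0$. Otherwise the geodesic tends to infinity, $\lambda/s\to1$, and the contribution again has a limit. We conclude by dominated convergence.
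\end{proof}

\subsection{The models}

If $u$ is harmonic, then $0\le u<1$ and $\Sc=\tr Q/u\ge0$. On $\partial M$ the tensor $-\D^2u$ is nonnegative and traceless, so it vanishes, and $\partial M$ is totally geodesic.

\begin{lemma}\label{rigid}
A harmonic triple with $|\D u|=\kappa\,(1-u^2)^{\frac{n-1}{n-2}}$ for a constant $\kappa>0$ is of the form \eqref{model}.
\end{lemma}

\begin{proof}
Write $|\D u|=p(u)$. There are no critical points, so $M\simeq[0,1)\times\partial M$ and $\partial M$ is connected. The level sets have mean curvature $-p'$. If $\mathring{\mathrm h}$ is their traceless second fundamental form, Bochner's formula reads
\[
p^2(pp')'=\frac n{n-1}(pp')^2+\frac{p^3p'}u+p^2|\mathring{\mathrm h}|^2+\frac{Q(\D u,\D u)}u .
\]
For the given $p$, the left-hand side equals the sum of the first two terms on the right. Hence $\mathring{\mathrm h}=0$, and $g=p^{-2}du\otimes du+(1-u^2)^{-\frac2{n-2}}g_{\partial M}$. Setting $\rho_0=\frac{n-2}{2\kappa}$ and $\rho=\rho_0(1-u^2)^{-\frac1{n-2}}$ gives \eqref{model}. For this metric $Q=u\,(\Ric_\Sigma-(n-2)g_\Sigma)$, so $\Ric_\Sigma\ge(n-2)g_\Sigma$.
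\end{proof}

\begin{remark}\label{examples}
On $[0,\infty)\times\SSS^{n-1}$ let
\[
g=u^{-2}d\lambda\otimes d\lambda+\rho(\lambda)^2g_{\SSS^{n-1}},\qquad u^2=\int_0^\lambda\rho^{1-n}\Big/\int_0^\infty\rho^{1-n}.
\]
Then $\Delta u=0$, and the radial and tangential eigenvalues of $Q/u$ are
\[
-(n-1)\frac{u^2\rho''}{\rho}\qquad\text{and}\qquad\frac{(n-2)(1-u^2\rho'^2)}{\rho^2}-\frac{(u^2\rho')'}{\rho}.
\]
Wherever $\rho=1+\tau\lambda$ on a half-line, the second one equals $(n-2)(1-\tau^2)/\rho^2$. Fix $\tau\in(0,1)$, and let $\rho$ be a concave function that is $C^2$-close to $1+\tau\lambda$ and equals it for $\lambda\ge1$. We obtain a harmonic triple with $\theta=\tau^{n-1}$, which is not a model unless $\rho''\equiv0$.
\end{remark}

\section{Capacitary inequality and rigidity}\label{sec3}

Here we take Theorem~\ref{thmB} for granted and apply the classical symmetrisation argument for capacities.

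\begin{proof}[Proof of Theorem~\ref{thmA}]
Since $\mathcal E>0$, we may assume $\theta>0$. Define $\rho_0$ by $|\partial M|=\theta\omega\rho_0^{n-1}$. The right-hand side of \eqref{penrose} is then $\frac12\theta\rho_0^{n-2}$.

\step{Step 1: Inequality.}
Let $w$ be smooth, positive in $\mathring M$, and equal to $u^2$ outside a compact subset of $\mathring M$. For $t\in(0,1)$ put
\[
V(t)=\m(\{w<t\}),\qquad\theta\omega\,\rho(t)^n=\theta\omega\rho_0^n+nV(t).
\]
At regular values, let $A(t)=|\{w=t\}|$ and $e(t)=\int_{\{w=t\}}u^{-1}|\D w|\,d\sigma$. Inequality \eqref{iso} says that $A\ge\theta\omega\rho^{n-1}$, and the Cauchy--Schwarz inequality gives $A^2\le eV'$. Therefore
\begin{equation}\label{chain}
\frac1e\le\frac{V'}{A^2}\le\frac{\rho'}{\theta\omega\rho^{n-1}}\qquad\text{a.e. in }(0,1).
\end{equation}
As $\rho\ge\rho_0$ is nondecreasing, we obtain
\begin{equation}\label{energy}
\int_M\frac{|\D w|^2}u\,d\mu\ge\int_0^1e\,dt\ge\Big(\int_0^1\frac{dt}e\Big)^{-1}\ge(n-2)\,\theta\omega\rho_0^{n-2}.
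\end{equation}
For $w=u^2$ this is \eqref{penrose}.

\step{Step 2: Rigidity.}
The models have $\mathcal E=\mathcal C=\frac12\theta\rho_0^{n-2}$. Conversely, suppose that equality holds. By \eqref{energy}, $u^2$ minimises $\int u^{-1}|\D w|^2$ under compactly supported variations, and the Euler--Lagrange equation is $\Delta u=0$. Moreover, \eqref{chain} and \eqref{energy} are equalities for $w=u^2$. Hence $e=(n-2)\theta\omega\rho_0^{n-2}$ and $(\rho^{2-n})'=-\rho_0^{2-n}$ a.e. Since $\rho^{2-n}$ is monotone with values in $(0,\rho_0^{2-n}]$, this forces $\rho^{2-n}=\rho_0^{2-n}(1-t)$.

By equality in the Cauchy--Schwarz inequality, on almost every level set $2|\D u|$ is constant, with value
\[
\frac eA=\frac{n-2}{\rho_0}\,(1-u^2)^{\frac{n-1}{n-2}}.
\]
The union of these level sets is dense, because a nonconstant harmonic function is open in $\mathring M$. So Lemma~\ref{rigid} applies.
\end{proof}

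\section{Conformal setting}\label{sec4}

We first show that optical geodesics leave the horizon almost orthogonally. Fix a closed collar $U$ of $\partial M$ on which $\D u\neq0$.

\begin{lemma}\label{angle}
For every $\delta\in(0,1)$ there is $\eps_0>0$ with the following property. If a minimising $\tilde g$-geodesic joins $x\in U$, with $u(x)\le\eps_0$, to a point outside $U$, then its angle $\vartheta$ with $\D u$ at $x$ satisfies $\cos\vartheta\ge1-\delta$.
\end{lemma}

\begin{proof}
Parametrise the geodesic $\gamma$ by $\tilde g$-arc length, and let $T$ be its first exit time from $U$. The component of $\tilde\nabla(1/u)$ normal to $\gamma$ has $\tilde g$-norm $u^{-1}|\D u|\sin\vartheta$. By \eqref{optical}, its covariant derivative has norm at most $\max_U|\D^2u|$. This component is bounded at time $T$, and minimality gives $T-s\le C(1+|\log u(\gamma(s))|)$. Hence
\[
\sin\vartheta\le Cu\,(1+|\log u|)\qquad\text{along }\gamma|_{[0,T]}.
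\]
If $\cos\vartheta\le0$ at $x$, then $u\circ\gamma$ has a critical point at which $u\le u(x)$. There $\sin\vartheta=1$, which is impossible for small $\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Minkowski's inequality, it is enough to treat a connected $\Omega$. Define $c_0\ge0$ by $\theta\omega c_0^{n-1}=|\Gamma|$. Fix $\delta$, and take $\eps\le\eps_0$ small. Let $\Omega_\eps$ be obtained from $\Omega$ by removing the collar $\{u\le\eps\}$ of $\Gamma$, so that $\partial\Omega_\eps=\Sigma\sqcup\Gamma_\eps$. Denoting the outer unit normal by $\nu$, we solve
\begin{equation}\label{neumann}
\operatorname{div}(u\,\D\psi)=nu\ \text{ in }\Omega_\eps,\qquad
u\,\partial_\nu\psi=c_\eps\ \text{ on }\Sigma,\qquad
u\,\partial_\nu\psi=-c_0\ \text{ on }\Gamma_\eps .
\end{equation}
Here $c_\eps$ is determined by the compatibility condition $c_\eps|\Sigma|=n\,\m(\Omega_\eps)+c_0|\Gamma_\eps|$. Note that $u\,\partial_\nu$ is the $\tilde g$-unit normal derivative. Suppose that $c_0/(1-\delta)<c_1<c_2<c_\eps$, and set
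\[
T_t=\{c_1t\le r\le c_2t\},\qquad\Theta_t(x)=\widetilde{\exp}_x\big(t\,\tilde\nabla\psi(x)\big).
\]

\step{Step 1: Covering.}
Let $t$ be large and $y\in T_t$. By Lemma~\ref{avr}, $c_0t/(1-\delta)<\tilde d(\cdot,y)<c_\eps t$ on $\overline{\Omega_\eps}$. Consider the function $t\psi+\frac12\tilde d(\cdot,y)^2$. Its upper derivative along the inner $\tilde g$-unit normal is at most $-c_\eps t+\tilde d<0$ on $\Sigma$. On $\Gamma_\eps$ it is at most $c_0t-(1-\delta)\tilde d<0$, by Lemma~\ref{angle}. So its minimum over $\overline{\Omega_\eps}$ is attained only at interior points. Let $A_t$ be the compact set of all these points, as $y$ varies in $T_t$.

Take such a pair $x,y$, and a minimising $\tilde g$-geodesic $\gamma:[0,t]\to\mathring M$ from $x$ to $y$. It minimises $\psi(\gamma(0))+\frac12\int_0^t|\dot\gamma|_{\tilde g}^2$ among the curves from $\Omega_\eps$ to $y$. The first variation gives $\dot\gamma(0)=\tilde\nabla\psi(x)$, so $y=\Theta_t(x)$. Let $P(\tau)$ be the matrix of Jacobi fields with $P(0)=I$ and $P'(0)=\tilde\nabla^2\psi(x)$, in a parallel orthonormal frame $e_0,\dots,e_{n-1}$ with $e_0$ tangent to $\gamma$. As in \cite[Section~2]{Bre}, the second variation shows that $P(\tau)$ is invertible for $\tau<t$.

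\step{Step 2: The Jacobian.}
The symmetric matrix $S=P'P^{-1}$ solves $S'=-S^2-\mathcal R$, where $\mathcal Re_0=0$ and $\tr\mathcal R=\widetilde{\Ric}(\dot\gamma,\dot\gamma)$. Following a device from optimal transport \cite[Chapter~14]{Vil}, we separate the direction of motion. With $S_\perp=\tr S-S_{00}$, we have
\[
S_{00}'\le-S_{00}^2,\qquad S_\perp'\le-\frac{S_\perp^2}{n-1}-\widetilde{\Ric}(\dot\gamma,\dot\gamma).
\]
Thus $\ell=\exp\int_0^\tau S_{00}$ is concave, $z=\exp\big(\frac1{n-1}\int_0^\tau S_\perp\big)$ satisfies the hypothesis of Lemma~\ref{riccati}, and $\det P=\ell z^{n-1}$. Put $\rho=uz/u(x)$, $\alpha=\ell'(0)/u(x)^2$ and $\beta=\rho'(0)/u(x)^2$. Then
\[
\ell(t)\le1+t\,u(x)^2\alpha,\qquad\rho(t)\le1+\beta\int_0^tu(\gamma)^2\,d\tau,
\]
where the values at $t$ are understood as limits. The numbers $\alpha,\beta$ are bounded independently of $x$ and $t$. By \eqref{neumann},
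\[
\alpha+(n-1)\beta=u^{-2}\big(\tilde\Delta\psi+(n-1)\,\tilde g(\tilde\nabla\log u,\tilde\nabla\psi)\big)=u^{-1}\operatorname{div}(u\,\D\psi)=n .
\]
Hence $\alpha_+\beta_+^{n-1}\le1$, by the arithmetic--geometric mean inequality.

The geodesic $\gamma$ is minimising and its speed is bounded below, so it spends a bounded time in each compact set $\{u^2\ge1+\delta'\}$. It follows that $\int_0^tu^2\le(1+o(1))\,t$. Also $u(y)=1+o(1)$. The Jacobian of $\Theta_t$ with respect to $\mu=u^n\tilde\mu$ is therefore
\[
\Big(\frac{u(y)}{u(x)}\Big)^n\det P(t)=\frac{u(y)}{u(x)}\,\ell(t)\,\rho(t)^{n-1}\le\big(u(x)+o(1)\big)\,t^n,
\]
uniformly on $A_t$ as $t\to\infty$.

\step{Step 3: Conclusion.}
Since $T_t\subset\Theta_t(A_t)$, the Area Formula gives $\theta\omega(c_2^n-c_1^n)\le n\,\m(\Omega_\eps)$. Thus
\[
\theta\omega\big(c_\eps^n-c_0^n(1-\delta)^{-n}\big)\le n\,\m(\Omega_\eps),
\]
and this is trivially true if no $c_1,c_2$ as above exist. Let $\eps\to0$ and then $\delta\to0$. The number $c$ defined by $c|\Sigma|=n\,\m(\Omega)+c_0|\Gamma|$ satisfies
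\[
\theta\omega c^n\le n\,\m(\Omega)+\theta\omega c_0^n=c|\Sigma|.
\]
So $n\,\m(\Omega)+c_0|\Gamma|\le|\Sigma|^{\frac n{n-1}}(\theta\omega)^{-\frac1{n-1}}$, which is \eqref{iso}.
\end{proof}

\begin{corollary}\label{theta}
Every sub-static triple has $\theta\le1$. If $\theta=1$, then $M$ is orientable.
\end{corollary}

\begin{proof}
Applying \eqref{iso} to small balls around $x$ gives $\theta^{\frac1{n-1}}u(x)\le1$, and we let $x\to\infty$. If $M$ is not orientable, its orientation cover is a sub-static triple with asymptotic volume ratio $2\theta$.
\end{proof}

\section{A black hole uniqueness theorem}\label{sec5}

\emph{In this section $u$ is harmonic and $\theta=1$.} We will construct a harmonic map $F:M\to\R^n$ which is an isometry up to an error $o(r^{2-n})$ in the mean. Its differential may be far from an isometry on small sets, but (L) requires only an upper bound for it.

We use the classical conformal metric $h=u^{\frac2{n-2}}g$ on $\mathring M$. It satisfies
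\[
\Ric_h=\frac Qu+\frac{n-1}{n-2}\,\frac{du\otimes du}{u^2}\ge0,\qquad(\Delta_h\phi)\,d\mu_h=\operatorname{div}(u\,\D\phi)\,d\mu .
\]
The symbols $\nabla$ and $\langle\cdot,\cdot\rangle$ refer to $h$, while balls and distances refer to $g$. Let $E=\{u\ge1/2\}$. Fix a smooth cut-off $0\le\chi\le1$, supported in $E$ and equal to $1$ outside a compact set. On $E$ the metrics $g$ and $h$ are uniformly equivalent, and so are $\mu$, $\m$ and $\mu_h$.

\subsection{Potential theory}

Since $\partial M$ is totally geodesic, minimising geodesics between interior points stay in $\mathring M$. There, $Q\ge0$ says that the $(n+1)$-dimensional Bakry--\'Emery tensor of $\m$ is nonnegative. Hence $(M,d,\m)$ satisfies $\mathrm{CD}(0,n+1)$ \cite{Stu} and, being Riemannian, is an $\mathrm{RCD}(0,n+1)$ space. We use three standard consequences, valid on all balls, including those that meet $\partial M$.
\begin{itemize}
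\item The measure $\m$ is doubling, and $\int_B|\phi-\phi_B|^2d\m\le Cs^2\int_B|\D\phi|^2d\m$ on every ball $B$ of radius $s$, where $\phi_B$ is the $\m$-average \cite{Stu,Raj}.
\item If $\phi>0$ is harmonic for the form $\int|\D\phi|^2d\m$ on $B(x,2s)$, then $|\D\log\phi|\le C/s$ on $B(x,s)$ \cite{Jia}.
\item The Green function of this form is comparable to $\int_{d(x,y)}^\infty s\,\m(B(x,s))^{-1}ds$ \cite{JLZ}.
\end{itemize}
For $x\in E$ we have $\m(B(x,s))\asymp s^n$ for all $s>0$. For $s\le c(1+r(x))$ this follows from \eqref{iso} and from Bishop's inequality for $h$. For larger $s$ it follows from doubling and $\theta=1$. Normalise the Green function by $\Delta_h\G_x=-(n-2)\omega\,\delta_x$. Then, for $x\in E$,
\begin{equation}\label{green}
\G_x\asymp d(x,\cdot)^{2-n},\qquad|\D\G_x|\le C\,d(x,\cdot)^{1-n}\qquad\text{on }M.
\end{equation}

Let $y\in E$, and let $B'$ be a ball of radius $s'$ containing $B(y,s)$ and $B(y,s'/4)$. Summing the Poincar\'e inequality over dyadic scales gives
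\begin{equation}\label{tele}
|\phi_{B(y,s)}-\phi_{B'}|^2\le Cs^{2-n}\int_{B'}|\D\phi|^2d\m .
\end{equation}
Inequality \eqref{iso} implies the Sobolev inequality, with exponent $2^*=\frac{2n}{n-2}$, for functions compactly supported in $E$. Combining it with a cut-off, the Poincar\'e inequality and \eqref{tele}, we get
\begin{equation}\label{sob}
\|\chi(\phi-\phi_{B_s})\|_{L^{2^*}(B_s)}^2\le C\int_{B_{2s}}|\D\phi|^2d\m\qquad(s\ge1).
\end{equation}
In particular, if $\int_M|\D\phi|^2d\m<\infty$, then $\phi_{B_s}$ has a limit $\phi_\infty$, and $\chi(\phi-\phi_\infty)\in L^{2^*}$. H\"older's inequality then yields
\begin{equation}\label{finite}
\int_{B_s}\chi^2(\phi-\phi_\infty)^2\,d\m=o(s^2).
\end{equation}

\begin{lemma}\label{expansion}
Let $\phi$ be smooth, bounded and supported in $E$, with $\Delta_h\phi\in L^1(\mu_h)$ and $\int_{B_s}|\phi|\,d\m=o(s^n)$. Then $\int_{B_s}|\phi-c\,\G_o|\,d\m=o(s^2)$ for some constant $c$.
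\end{lemma}

\begin{proof}
Let $\eta_s=\eta(s^{n-2}\G_o)$, where $\eta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $s|\nabla\eta_s|+s^2|\Delta_h\eta_s|\le C$, and these derivatives are supported where $r\asymp s$. Apply Green's formula to $\eta_s\phi$. After an integration by parts, the terms containing derivatives of $\eta_s$ are bounded by $Cs^{-n}\int_{B_{Cs}}|\phi|\,d\m$, which tends to zero. Thus
\[
-(n-2)\omega\,\phi=\int\G_z\,\Delta_h\phi(z)\,d\mu_h(z).
\]
By \eqref{green} and the symmetry of $\G$, the quantity $s^{-2}\int_{B_s}|\G_z-\G_o|\,d\m$ is bounded uniformly in $z\in E$, and tends to zero for each fixed $z$. The claim follows by dominated convergence.
\end{proof}

\subsection{Green functions with a distant pole}

Let $x$ be a point with $l=r(x)$ large, and set
\[
b=\G_x^{-\frac1{n-2}},\qquad q=|\nabla b|^2,\qquad\mathsf B=\nabla^2b^2-2q\,h .
\]
Below, the constants $c,C>0$ do not depend on $x$. By \eqref{green}, $b\asymp d(x,\cdot)$, $|\D b|\le C$, and $q\le C$ on $E$. Moreover $q\to1$ at the pole, $\tr_h\mathsf B=0$, and
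\begin{equation}\label{flux}
\nabla q=\frac{\mathsf B(\nabla b)}b,\qquad\int_{\{b=s\}}|\nabla b|\,d\sigma_h=\omega s^{n-1}\quad\text{for a.e. }s .
\end{equation}
Bochner's formula for $b^2$ gives Colding's identity \cite{Col}, valid in $\mathring M\setminus\{x\}$:
\[
\Delta_h(q\,\G_x)=\mathcal S:=\tfrac12\,b^{-n}\big(|\mathsf B|^2+\Ric_h(\nabla b^2,\nabla b^2)\big)\ge0 .
\]

\begin{proposition}\label{key}
We have $\int\chi\,\mathcal S\,d\mu_h\le C\,l^{2-n}$.
\end{proposition}

\begin{proof}
Write $\Delta_h(\chi q\,\G_x)=\chi\mathcal S+\mathcal Z$, where $\mathcal Z$ is supported in $\operatorname{supp}\D\chi$. Near that fixed compact set, $\G_x\asymp l^{2-n}$, and its first two derivatives are $O(l^{1-n})$ by \eqref{green} and interior estimates. Hence $\int|\mathcal Z|\,d\mu_h\le Cl^{2-n}$. Define, for a.e. $\tau>0$,
\[
p(\tau)=\frac{\tau}{(n-2)\omega}\int_{\{\G_x=\tau\}}\chi q\,|\nabla\G_x|\,d\sigma_h .
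\]
Then $0\le p\le C\tau$, and $p/\tau\to1$ as $\tau\to\infty$. For $\eta\in C_c^\infty(0,\infty)$, integration by parts and the Coarea Formula give
\[
\int\eta(\G_x)\,(\chi\mathcal S+\mathcal Z)\,d\mu_h=(n-2)\omega\int_0^\infty\eta''p\,d\tau .
\]
So $p$ is convex near $0$ and near $\infty$. The limit $q_\infty=\lim_{\tau\to0}p/\tau$ exists, and
\[
\int(\chi\mathcal S+\mathcal Z)\,d\mu_h=(n-2)\omega\,(1-q_\infty).
\]

It remains to prove that $q_\infty\ge1$. Keep $x$ fixed, and let $s\to\infty$ through regular values. Put $V(s)=\m(\{b<s\})=\frac\omega n\rho(s)^n$. Then
\[
V'=(1+o(1))\int_{\{b=s\}}|\nabla b|^{-1}d\sigma_h,\qquad\int_{\{b=s\}}|\nabla b|^3d\sigma_h=(q_\infty+o(1))\,\omega s^{n-1}.
\]
By \eqref{flux} and the Cauchy--Schwarz inequality, $(q_\infty+o(1))V'\ge\omega s^{n-1}$. Therefore $(q_\infty+o(1))\rho^n\ge s^n$.

On the other hand, \eqref{iso} and the Cauchy--Schwarz inequality give
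\[
(\omega\rho^{n-1})^2\le|\{b=s\}|^2\le(1+o(1))\,\omega s^{n-1}V'.
\]
This means $\rho^{1-n}\rho'\ge(1+o(1))s^{1-n}$. Integrating from $s$ to $\infty$, we find $\rho\le(1+o(1))s$. Hence $q_\infty\ge1$.
\end{proof}

\subsection{Harmonic coordinates}

\begin{proposition}\label{coordinates}
There is a Lipschitz map $F=(f_1,\dots,f_n):M\to\R^n$, which is $h$-harmonic in $\mathring M$, with the following properties. Outside a compact set $|F|\asymp r$, the degree of $F$ at infinity is nonzero, and the matrix $k_{ij}=\langle\nabla f_i,\nabla f_j\rangle-\delta_{ij}$ satisfies
\begin{equation}\label{small}
\int_{B_s\cap E}|k|\,d\m=o(s^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal H$ be the vector space of Lipschitz functions $f$ on $M$ which are $h$-harmonic in $\mathring M$ and satisfy
\[
\int\chi\,\big(|\nabla^2f|^2+\Ric_h(\nabla f,\nabla f)\big)\,d\mu_h<\infty .
\]
For $f,f'\in\mathcal H$, the function $\chi\langle\nabla f,\nabla f'\rangle$ has finite Dirichlet energy. We may thus define $(f,f')=(\chi\langle\nabla f,\nabla f'\rangle)_\infty$. By \eqref{finite}, the gradients of an orthonormal family are linearly independent at some point, so such a family has at most $n$ elements. Let $F=(f_1,\dots,f_N)$ be a maximal one, possibly empty.

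\step{Step 1: $|F|\ge cr$ outside a compact set.}
Otherwise there is a sequence of poles $x$ with $l\to\infty$ and $|F(x)|=o(l)$. Put
\[
B'=B(x,4l),\qquad f_x=\frac{b^2-b(o)^2}{2l},\qquad\text{so that}\quad\nabla^2f_x=\frac ql\,h+\frac{\mathsf B}{2l}.
\]
On $B'$ we have $b\le Cl$ and $|\D f_x|\le C$. Proposition~\ref{key} and \eqref{flux} give
\begin{equation}\label{bounds}
\int_{B'}\chi\Big(\frac{|\mathsf B|^2}{l^2}+\Ric_h(\nabla f_x,\nabla f_x)+|\nabla q|^2\Big)d\mu_h\le C .
\end{equation}
Since $\Delta_hf_x=nq/l$ and $f_x(o)=0$, a subsequence converges in $C^1_{\rm loc}(\mathring M)$ and weakly in $W^{2,2}_{\rm loc}(\mathring M)$. By \eqref{bounds}, the limit $f$ belongs to $\mathcal H$. We claim that $(f,f)>0$ and $(f,f_i)=0$ for all $i$, which contradicts maximality.

Let $\bar q=(\chi q)_{B'}$. By \eqref{flux}, $\int_{\{b<s\}}q\,d\mu_h=\omega s^n/n$. Taking $s$ to be a small multiple of $l$, we see that $\bar q\ge c$. By \eqref{bounds} and \eqref{tele}, $(\chi q)_{B_s}\ge c-Cs^{1-\frac n2}$ for $s\le l/2$. On $B_s$ we have $|\nabla f_x|^2=qb^2/l^2\ge cq$. Letting $l\to\infty$ and then $s\to\infty$ proves that $(f,f)>0$.

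Next, consider the functions
\[
\phi_i=\langle\nabla f_i,\nabla f_x\rangle-\frac{\bar q}l\big(f_i-f_i(x)\big),
\]
which are uniformly bounded on $B'\cap E$. Their gradients are
\[
\nabla\phi_i=\nabla^2f_i(\nabla f_x)+\frac{\mathsf B(\nabla f_i)}{2l}+\frac{q-\bar q}l\,\nabla f_i .
\]
By \eqref{bounds} and the Poincar\'e inequality for $\chi q$, we get $\int_{B'}|\D(\chi\phi_i)|^2d\m\le C$. On $B(x,\sqrt l)$ we have $|\phi_i|\le C/\sqrt l$. Applying \eqref{tele} first at $x$ and then at $o$, we obtain, for fixed $s$,
\[
|(\chi\phi_i)_{B_s}|\le Cs^{1-\frac n2}+o(1)\qquad\text{as }l\to\infty.
\]
Because $f_i(x)=o(l)$, the functions $\phi_i$ converge locally uniformly to $\langle\nabla f_i,\nabla f\rangle$. Letting $l\to\infty$ and then $s\to\infty$ gives $(f,f_i)=0$, as claimed.

\step{Step 2: $N=n$.}
By Step 1, $I(s)=\int\chi\,e^{-|F|^2/s^2}d\mu_h\asymp s^n$. Integration by parts shows that $\int\chi\,\Delta_he^{-|F|^2/s^2}d\mu_h=O(1)$, and
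\[
\Delta_he^{-|F|^2/s^2}=e^{-|F|^2/s^2}\sum_{i,j}\Big(\frac{4f_if_j}{s^4}-\frac{2\delta_{ij}}{s^2}\Big)(\delta_{ij}+k_{ij}).
\]
By \eqref{finite}, the terms containing $k$ contribute $o(s^{n-2})$ to the integral. Hence $sI'=(N+o(1))I$, which forces $N=n$.

\step{Step 3: The degree.}
Orient $M$, using Corollary~\ref{theta}, and let $J$ be the Jacobian determinant of $F$ with respect to $h$. Then $J^2=\det(\delta_{ij}+k_{ij})$, and $|\nabla J|\le C|\nabla^2F|$ on $E$. So $\chi J$ has finite energy. By \eqref{finite}, after reversing the orientation if necessary,
\begin{equation}\label{quadratic}
\int_{B_s\cap E}\big(|k|^2+(J-1)^2\big)d\m=o(s^2),\qquad J-1=\tfrac12\tr k+O\big(|k|^2+(J-1)^2\big).
\end{equation}
The map $F$ is proper, so it has a degree $\mathsf d$ over the complement of a large ball. For $\eta\in C_c(\R^n\setminus\{0\})$ and large $s$,
\begin{equation}\label{degree}
\int\eta(F/s)\,J\,d\mu_h=\mathsf d\,s^n\int_{\R^n}\eta\,dy .
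\end{equation}
If $\eta\ge0$ equals $1$ on a wide annulus, the left-hand side is at least $cs^n$, by \eqref{quadratic}. Hence $\mathsf d>0$.

\step{Step 4: Proof of \eqref{small}.}
Bochner's formula gives $\Delta_hk_{ij}=2\langle\nabla^2f_i,\nabla^2f_j\rangle+2\Ric_h(\nabla f_i,\nabla f_j)$, which is integrable on $E$. So Lemma~\ref{expansion} applies to $\chi k_{ij}$. In particular, $\int_{B_s\cap E}|k|\,d\m\le Cs^2$.

Consequently $\Delta_h|F|^{2-n}=O(|k|\,r^{-n})$ is integrable near infinity. Lemma~\ref{expansion} thus applies also to a cut-off of $|F|^{2-n}$, and its constant is positive because $|F|\asymp r$. We conclude that there are a constant symmetric matrix $\mathsf M$ and a radius $s_0$ with
\begin{equation}\label{leading}
\int_{B_s\setminus B_{s_0}}\big|k-\mathsf M\,|F|^{2-n}\big|\,d\m=o(s^2).
\end{equation}

We show that $\mathsf M=0$ by a weak form of the harmonic gauge condition (compare \cite{Bar}). Let $\xi\in C_c^\infty(\R^n)$ be constant near the origin, write $\xi_{ij}$ for its second derivatives, and sum over repeated indices. For large $s$, the identity $\int\Delta_h\,\xi(F/s)\,d\mu_h=0$ and \eqref{degree} give
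\[
\int(\delta_{ij}+k_{ij})\,\xi_{ij}(F/s)\,d\mu_h=0,\qquad\int J\,\xi_{ii}(F/s)\,d\mu_h=0 .
\]
Subtract these identities, and set $\mathsf T=\mathsf M-\frac12(\tr\mathsf M)\,\mathrm{Id}$. Using \eqref{quadratic}, \eqref{leading} and \eqref{degree}, we get
\[
0=\mathsf T_{ij}\int|F|^{2-n}\xi_{ij}(F/s)\,J\,d\mu_h+o(s^2)
=\mathsf d\,s^2\,\mathsf T_{ij}\int_{\R^n}|y|^{2-n}\xi_{ij}\,dy+o(s^2).
\]
Test functions supported away from the origin show that $\mathsf T_{ij}\partial_i\partial_j|y|^{2-n}=0$ for $y\neq0$. So $\mathsf T$ is a multiple of the identity. A test function with $\xi(0)\neq0$ then shows that $\mathsf T=0$. Since $n\ge3$, it follows that $\mathsf M=0$.
\end{proof}

\subsection{Conclusion}

Put $a=\frac{4(n-1)}{n-2}$. For a Riemannian manifold $(X,g')$ and a smooth map $\Phi:X\to\SSS^n$, define
\[
\mathcal Q(\phi)=\int_X\Big(a|d\phi|^2+\big(\Sc_{g'}-n(n-1)\|d\Phi\|^2\big)\phi^2\Big)d\mu_{g'},\qquad\phi\in C_c^\infty(X).
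\]
We say that $\mathcal Q$ is \emph{positive} if $\mathcal Q(\phi)\ge\int\beta\phi^2d\mu_{g'}$ for some continuous $\beta>0$ and all $\phi$. This property depends only on $\Phi$ and on the conformal class of $g'$. The following consequence of (L) is proved in the Appendix.

\begin{proposition}\label{obstruction}
Let $(X,g')$ be complete, noncompact, connected and oriented. Suppose that, outside a compact set, $\Sc_{g'}\ge0$, bounded sets satisfy an isoperimetric inequality $|\partial A|\ge c|A|^{\frac{n-1}n}$, and $\Phi$ takes values in the two poles of $\SSS^n$. If $\mathcal Q$ is positive, then $\deg\Phi=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thmC}]
In view of Corollary~\ref{theta}, it remains to show that a harmonic triple with $\theta=1$ is Schwarzschild. Let $X$ be the double of $M$. Extend $g$ evenly and $u$ oddly. Since $\D^2u=0$ on the totally geodesic boundary, $g$ is $C^2$ and $u$ is a $C^3$ harmonic function. As in \cite{BM}, consider
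\[
\bar g=\Big(\frac{1+u}2\Big)^{\frac4{n-2}}g,\qquad\Sc_{\bar g}=\Big(\frac{1+u}2\Big)^{-\frac4{n-2}}\Sc\ge0 .
\]
In Steps 1--3 we assume that $\Ric_{\bar g}\not\equiv0$ in $\mathring M$, and reach a contradiction.

\step{Step 1: A gain on a compact set.}
Let $K\subset X$ be a large compact connected smooth domain, whose interior contains $\partial M$ and $\overline{B_1}$. We claim that there are $\delta\in(0,a)$ and a smooth metric $g'$, equal to $\bar g$ outside $K$, such that
\begin{equation}\label{gain}
\int_K\big(a|d\zeta|^2+\Sc_{g'}\zeta^2\big)d\mu_{g'}\ge\delta\int_K\big(|d\zeta|^2+\zeta^2\big)d\mu_{g'}\qquad\text{for all }\zeta\in C^\infty(K).
\end{equation}
It suffices to make the first Neumann eigenvalue of $-a\Delta+\Sc$ on $K$ positive. If $\Sc\not\equiv0$, this holds for $\bar g$ once $K$ is large. If $\Sc\equiv0$, use $\bar g-t\eta\Ric_{\bar g}$ for small $t>0$, where $\eta\ge0$ is a cut-off in $\mathring M\cap\mathring K$ with $\eta\Ric_{\bar g}\not\equiv0$. Indeed, the derivative of the eigenvalue at $t=0$ is the mean value of $\eta|\Ric_{\bar g}|^2$. A $C^2$-small smoothing near $\partial M$ then gives $g'$.

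\step{Step 2: A map to the sphere.}
Let $\chi_1$ be a cut-off supported in $\{\chi=1\}\setminus K\subset M$ and equal to $1$ near the infinity of $M$. Extend $\chi_1F$ by zero to $X$. Let $\varsigma:\R^n\to\SSS^n$ be the inverse stereographic projection from the north pole. For $L\ge1$ set
\[
\Phi_L=\varsigma(\chi_1F/L),\qquad W=\big(1+|\chi_1F|^2/L^2\big)^{-\frac{n-2}2}.
\]
Then $W=1$ on $K$, and $W\asymp(1+r/L)^{2-n}$ on $M$. From now on, constants are independent of $L$.

Where $\chi_1=1$ we have $g'=w^{\frac4{n-2}}h$, with $w=\cosh(\frac12\log u)$. The function $-\log u$ is positive and $h$-harmonic, and it tends to zero at infinity. By the Maximum Principle, \eqref{green} and the gradient estimate, it is $O(r^{2-n})$ and its gradient is $O(r^{1-n})$. So $|\nabla w|=O(r^{3-2n})$. With $Z=L^2+|F|^2$, the harmonicity of $F$ gives
\[
-\Delta_hW=n(n-2)\frac{L^2}{Z^2}W+O\Big(\frac{|k|W}Z\Big),\qquad|\nabla W|\le\frac{CrW}Z,\qquad\|d\Phi_L\|_h^2\le\frac{4L^2}{Z^2}(1+|k|).
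\]
Since $w^{\frac4{n-2}}\Delta_{g'}=\Delta_h+2\langle\nabla\log w,\nabla\,\cdot\,\rangle$, it follows that
\begin{equation}\label{super}
-a\Delta_{g'}W-n(n-1)\|d\Phi_L\|_{g'}^2W\ge-\frac{C\,e\,W}{L^2+r^2}\qquad\text{on }X.
\end{equation}
Here $e=|k|+r^{4-2n}$ where $\chi_1=1$, $e=1$ where $0<\chi_1<1$, and $e=0$ elsewhere. The function $e$ is bounded and independent of $L$. By \eqref{small}, $\int_{B_s}e\,d\m=o(s^2)$.

\step{Step 3: Positivity.}
Put $\mathcal D(\zeta)=\int_XW^2|d\zeta|^2d\mu_{g'}+\int_K\zeta^2d\mu_{g'}$. For the map $\Phi_L$, an integration by parts, \eqref{gain} and \eqref{super} give
\begin{equation}\label{ground}
\mathcal Q(W\zeta)\ge\delta\,\mathcal D(\zeta)-C\int_M\frac{e\,W^2\zeta^2}{L^2+r^2}\,d\m .
\end{equation}
Let $s_j=2^jL$ for $j\ge0$. The size of $W$ shows that
\[
\int_{B_{2s_j}}|\D\zeta|^2d\m\le C\,4^{j(n-2)}\mathcal D(\zeta).
\]
Apply \eqref{tele} from $B_1$ to $B_{s_0}$, and then from each $B_{s_i}$ to the next. This gives $|\zeta_{B_{s_j}}|^2\le C\,2^{j(n-2)}\mathcal D(\zeta)$.

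On the $j$-th shell $B_{s_j}\setminus B_{s_{j-1}}$, which is understood as $B_{s_0}$ for $j=0$, we have $W^2/(L^2+r^2)\le C\,4^{-j(n-2)}s_j^{-2}$. There we write $\zeta=\zeta_{B_{s_j}}+(\zeta-\zeta_{B_{s_j}})$, and estimate the second part by H\"older's inequality and \eqref{sob}. For any uniformly bounded $e\ge0$ supported in $\{\chi=1\}$, we obtain
\begin{equation}\label{shells}
\int_M\frac{e\,W^2\zeta^2}{L^2+r^2}\,d\m\le C\,\mathcal D(\zeta)\sum_{j\ge0}\Big(2^{-j(n-2)}\eps_j+\big(s_j^{2-n}\eps_j\big)^{\frac2n}\Big),\qquad\eps_j=s_j^{-2}\int_{B_{s_j}}e\,d\m .
\end{equation}
For the function $e$ of Step 2, $\sup_j\eps_j\to0$ as $L\to\infty$. Fix $L$ so large that $\mathcal Q(W\zeta)\ge\frac\delta2\mathcal D(\zeta)$.

We now make the map constant near the infinity of $M$. Let $\Pi:\SSS^n\to\SSS^n$ be a smooth $3$-Lipschitz map which is the identity outside a small cap around the north pole, preserves this cap, and collapses a smaller cap to the pole. Set $\Phi=\Pi\circ\Phi_L$. Then $\deg\Phi=\mathsf d\neq0$.

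Replacing $\Phi_L$ with $\Phi$ adds to $e$ in \eqref{ground} a term $e'\le CL^2r^{-2}$, supported in $\{r\ge s_*\}$, where $s_*\to\infty$ as the cap shrinks. For $e'$ we have $\eps_j\le CL^{n-2}2^{j(n-4)}$, and $\eps_j=0$ if $s_j<s_*$. The sum in \eqref{shells} is thus bounded by the tail of a convergent series. For a small cap, the form of $\Phi$ therefore satisfies $\mathcal Q(W\zeta)\ge\frac\delta4\mathcal D(\zeta)$. Since $\mathcal D(\zeta)$ controls the $L^2$ norm of $\zeta$ on every compact set, $\mathcal Q$ is positive.

Finally, $g'$ is conformal to a smooth metric which equals $g$ outside $K$. That metric is complete, and outside a compact set it has nonnegative scalar curvature and satisfies an isoperimetric inequality, by Theorem~\ref{thmB}. This contradicts Proposition~\ref{obstruction}.

\step{Step 4: Rigidity.}
We have proved that $\Ric_{\bar g}=0$ in $\mathring M$. Hence $\Sc=0$, and so $Q=0$. Substituting $\Ric=\D^2u/u$ in the formula for $\Ric_{\bar g}$ gives
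\[
0=\frac{u(1+u)}{1-u}\,\Ric_{\bar g}=\D^2u+\frac{2u}{(n-2)(1-u^2)}\big(n\,du\otimes du-|\D u|^2g\big).
\]
Contracting with $\D u$ shows that $|\D u|\,(1-u^2)^{-\frac{n-1}{n-2}}$ is constant. By Lemma~\ref{rigid}, the triple is a model \eqref{model}, with $|\Sigma|=\theta\omega=\omega$. By the equality case of Bishop's inequality, $\Sigma$ is the unit sphere. The mass is $\rho_0^{n-2}/2=\mathcal C$.
\end{proof}

\section{Appendix}

We reduce Proposition~\ref{obstruction} to (L) by doubling along a mean-convex hypersurface. The construction of this hypersurface follows an idea of Gromov \cite{Gro}.

\begin{lemma}\label{convex}
Let $X$ be complete and connected, and suppose that bounded sets lying outside a fixed compact set satisfy $|\partial A|\ge c|A|^{\frac{n-1}n}$. Then every compact $K\subset X$ lies in the interior of a smooth compact domain with strictly mean-convex boundary.
\end{lemma}

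\begin{proof}
We may assume that $K$ is a smooth domain containing the exceptional set. Choose $0\le H_0\in C_c^\infty(X)$, larger on $\partial K$ than the mean curvature of $\partial K$. For $S$ large and $0<\eps\le1/|B_S|$, let $A$ minimise
\[
|\partial A|-\int_A(H_0+\eps)
\]
among the sets of finite perimeter with $K\subset A\subset B_S$. Comparison with $K$ bounds $|\partial A|$, and hence $|A\setminus K|$, independently of $S$ and $\eps$.

Let $v(s)=|A\setminus B_s|$, for $s$ so large that $B_s\supset K\cup\operatorname{supp}H_0$. Comparison with $A\cap B_s$ gives $cv^{\frac{n-1}n}\le-2v'+\eps v$ a.e. For small $\eps$, it follows that $v$ vanishes beyond a radius independent of $S$. Fix $S$ larger than this radius. By the Maximum Principle, $\partial A$ does not touch $\partial K$ either, so $A$ is an unconstrained local minimiser. At a point of $\partial A$ touched by a ball from inside, the tangent cone is a half-space. Near such a point $\partial A$ is therefore smooth, with mean curvature at least $\eps$.

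Let $\varrho=\operatorname{dist}(\cdot,X\setminus A)$, and take $\delta$ so small that $K\subset\{\varrho>4\delta\}$. Given $x\in\{\delta<\varrho<4\delta\}$, bend $\partial A$ slightly outwards near a point closest to $x$, keeping that point fixed. The normal distance $\varrho_x$ from the bent hypersurface is smooth near $x$, and $\varrho_x\ge\varrho$ with equality at $x$. For $\delta$ small, the Riccati equation gives $-\Delta\varrho_x\ge\eps/2$ and $\nabla^2\varrho_x\le C/\delta$ at $x$.

Up to a positive factor, the Hessian of $e^{-\lambda\varrho_x}$ is $-\nabla^2\varrho_x+\lambda\,d\varrho_x\otimes d\varrho_x$. For large $\lambda$, any $n-1$ of its eigenvalues have sum at least $\eps/2$. So $e^{-\lambda\varrho}$ has smooth lower support functions whose Hessians are uniformly bounded below and have uniformly positive trace on every hyperplane. By Wu's approximation theorem \cite[Proposition~2]{Wu}, such a Lipschitz function is a uniform limit of smooth functions whose Hessians have positive trace on every hyperplane. A regular level set of a close approximation, lying in $\{2\delta<\varrho<3\delta\}$, bounds the required domain.
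\end{proof}

\begin{proof}[Proof of Proposition~\ref{obstruction}]
Write $\mathsf L=-a\Delta_{g'}+\Sc_{g'}$ and $V_\Phi=n(n-1)\|d\Phi\|^2$. Choose a smooth $V$ with $V_\Phi<V<V_\Phi+\beta$. The operator $\mathsf L-V$ is nonnegative on $C_c^\infty(X)$, so there is a smooth $\Psi>0$ with $\mathsf L\Psi=V\Psi$ \cite{FS}.

Let $K$ be a compact connected set outside which $\Sc_{g'}\ge0$ and $\Phi$ takes values in the poles. Let $\eta$ be smooth, bounded and concave, with $\eta'>0$ and with $\eta(t)=t$ for $t\le1+\max_K\Psi$. Put $\Psi_1=\eta(\Psi)+\eps$. For small $\eps>0$ we have $\mathsf L\Psi_1>V_\Phi\Psi_1$ on $K$. Outside $K$,
\[
\mathsf L\Psi_1\ge\eta'(\Psi)V\Psi+\Sc_{g'}\big(\eta(\Psi)-\Psi\eta'(\Psi)+\eps\big)>0 .
\]
Thus $g''=\Psi_1^{\frac4{n-2}}g'$ satisfies $\Sc_{g''}>n(n-1)\|d\Phi\|_{g''}^2$ everywhere, and it is uniformly equivalent to $g'$.

By Lemma~\ref{convex}, $K$ lies in the interior of a compact connected domain $Y$ whose boundary is strictly mean-convex for $g''$. By \cite{GL,BH}, the double of $Y$ carries a smooth metric of positive scalar curvature, which agrees with $g''$ outside an arbitrarily thin neighbourhood of $\partial Y$. Map the first copy of $Y$ by $\Phi$. Map the second by $\Phi$ followed by a reflection of $\SSS^n$ that fixes the poles. The resulting map is smooth, is locally constant near $\partial Y$, has degree $2\deg\Phi$, and satisfies the hypothesis of (L). Hence $\deg\Phi=0$.
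\end{proof}

\end{document}
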